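\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Sc}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\udim}{\underline{\dim}\,}

\begin{document}
\title{On the gluing of Schur representations of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Weist attached a gluing functor to every sequence of pairwise Hom-orthogonal Schur representations of a quiver and asserted that it is fully faithful. As stated, this is false. By a single comparison of coefficients we prove it for nilpotent representations and, after rescaling by almost any scalar, for arbitrary ones. We deduce that the asserted embedding exists for every such sequence once the functor is modified on non-nilpotent representations, and that Weist's second main theorem holds as stated.
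\end{abstract}
\maketitle

\section{Introduction}
\noindent Kac's theorem \cite{kac} tells us in which dimensions a quiver $Q$ has indecomposable representations, but not how to write them down. One way to obtain them is to glue smaller ones along extensions. Weist \cite{wei} organizes this as follows. A sequence $M=(M_1,\ldots,M_r)$ of representations determines a quiver $Q(M)$, whose arrows stand for bases of the spaces $\Ext(M_i,M_j)$ with $i\neq j$, and a functor $F_M:\Rep(Q(M))\to\Rep(Q)$. His main theorem \cite[Theorem 3.3]{wei} asserts that $F_M$ is fully faithful, and hence preserves indecomposability, if the $M_i$ are Schur representations without non-zero homomorphisms between different members.

This assertion cannot be proved literally, because it is false. Example \ref{counter} gives five exceptional representations satisfying the hypotheses for which $F_M$ sends a Schur representation to a decomposable one, whichever bases are chosen. We are not aware of an earlier correction; the case $r=2$, which also fails, is quoted in \cite[Section 2.4]{fw}. So a simpler proof has to answer the following question as well:
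\begin{que}
How much of the theorem is true when $Q(M)$ has oriented cycles?
\end{que}
We need no further hypothesis on $M$. Theorem \ref{main} shows that $F_M$ is fully faithful on nilpotent representations, and thus on all representations if $Q(M)$ has no oriented cycles. It also shows that $F_M$ is fully faithful on any finite set of representations after the bases have been multiplied by a scalar, with only finitely many scalars excluded. Both statements come from one equation. The part $u$ of a morphism which does not have the expected form satisfies $u=tTu$, where $t$ is the scalar and $T$ is a linear operator that multiplies by arrows. Hence $u=0$ unless $t^{-1}$ is an eigenvalue of $T$. This is all that is needed to construct indecomposables, and it yields the second main theorem \cite[Theorem 3.8]{wei} at full strength, see Theorem \ref{second}.

The closest earlier results are those of Bongartz \cite[Theorem 3]{bon} for generalized Kronecker quivers and of Peternell \cite[Section 4]{pet} for bipartite quivers; see also \cite[Proposition 3.10]{kw}. Like Bongartz, we expand a morphism in tensors and compare coefficients, but we do not need a triangular block form. The nilpotent case should be regarded as known in principle. It belongs to Ringel's process of simplification \cite{rin}, it can be obtained by the usual induction on the lengths of two representations, comparing long exact sequences, and it has an analogue for sheaves \cite[Section 6]{tod}. Our proof of Theorem \ref{main} uses no induction on lengths, no exact sequences and no reduction to two vertices, and it covers non-nilpotent representations at no extra cost. Splitting a differential and inverting $1-tT$ is the familiar device of homological perturbation theory. That the quiver of extensions describes representations only near $\bigoplus M_i$ is in line with the \'etale local description of moduli spaces in \cite[Theorem 4.1]{al}.

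In the fourth section we deduce that every conclusion of \cite[Theorem 3.3]{wei} holds on the whole of $\Rep(Q(M))$ for another functor. It agrees with $F_M$ on nilpotent representations and on dimension vectors, but it is not explicit. The last section contains the counterexamples. None of the results just cited is used in our proofs.

\section{Recollection and notation}
\subsection{Homomorphisms and extensions}
Let $k$ be an algebraically closed field and $Q$ a finite quiver. Loops and oriented cycles are allowed. Auxiliary quivers may have infinitely many vertices, but have only finitely many arrows between any two. All representations have finite total dimension. For $U,V\in\Rep(Q)$ put
\[C^0(U,V)=\bigoplus_{q\in Q_0}\Hom_k(U_q,V_q),\qquad C^1(U,V)=\bigoplus_{\rho:q\to q'}\Hom_k(U_q,V_{q'}).\]
The linear map
\[d_{U,V}:C^0(U,V)\to C^1(U,V),\qquad f\mapsto(V_\rho f_q-f_{q'}U_\rho)_{\rho:q\to q'},\]
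has kernel $\Hom(U,V)$ and cokernel $\Ext(U,V)$, as one sees by writing extensions in block form, cf.\ \cite[Section 2.1]{rin}. Hence the Euler form
\[\Sc{U}{V}:=\dim\Hom(U,V)-\dim\Ext(U,V)=\dim C^0(U,V)-\dim C^1(U,V)\]
is bilinear in the dimension vectors. For $\kappa\in C^0(U,U)$ and $\chi\in C^1(U,U)$ we write $\chi\kappa=(\chi_\rho\kappa_q)_{\rho:q\to q'}$ and $\kappa\chi=(\kappa_{q'}\chi_\rho)_{\rho:q\to q'}$.

We call $U$ a Schur representation if $\End(U)=k$. The one-dimensional representation at a vertex $i$ on which all arrows act by zero is denoted by $S_i$. A representation of a quiver $\Gamma$ is nilpotent if all sufficiently long paths act by zero. These representations form an abelian subcategory $\Nil(\Gamma)$ which is closed under extensions. For $t\in k$ let $tX$ be the representation obtained from $X$ by multiplying all its maps by $t$. If $t\neq0$, then $\Hom(tX,tY)=\Hom(X,Y)$.

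\subsection{The gluing functor}
Let $M=(M_i)_{i\in I}$ be a family of non-zero representations of $Q$.
\begin{defi}
A gluing quiver for $M$ is a quiver $\Gamma$ with vertex set $I$, together with an element $\chi_a\in C^1(M_i,M_j)$ for every arrow $a:i\to j$, such that for all $i,j$ the classes of these elements in $\Ext(M_i,M_j)$ are linearly independent.
\end{defi}
The associated gluing functor $F:\Rep(\Gamma)\to\Rep(Q)$ is given on objects by
\[(FX)_q=\bigoplus_i(M_i)_q\otimes X_i,\qquad (FX)_\rho=\sum_i(M_i)_\rho\otimes\id_{X_i}+\sum_a(\chi_a)_\rho\otimes X_a,\]
and on morphisms by $Fg=\sum_i\id_{M_i}\otimes g_i$. It is $k$-linear, exact and faithful, and we have $FS_i=M_i$ and $\udim FX=\sum_i\dim X_i\cdot\udim M_i$.

Weist's $Q(M)$ and $F_M$ are the case where $I=\{1,\ldots,r\}$, there are no loops, and the $\chi_a$ represent bases of the spaces $\Ext(M_i,M_j)$ with $i\neq j$. Note that $X\mapsto F_M(tX)$, for $t\neq 0$, is again his functor, formed with the bases $(t\chi_a)_a$.

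\section{Construction of indecomposable representations by gluing}
\noindent We treat the two kinds of sequences considered in \cite[Section 3]{wei} in turn.

\subsection{Gluing Schur representations}
The following terminology is taken from \cite{wei}.
\begin{defi}
A family $(M_i)_{i\in I}$ of Schur representations is elementary if $\Hom(M_i,M_j)=0$ whenever $i\neq j$.
\end{defi}

\begin{thm}\label{main}
Let $\Gamma$ be a gluing quiver for an elementary family $M$, and let $X,Y\in\Rep(\Gamma)$. Then
\[F:\Hom(X,Y)\to\Hom(F(tX),F(tY))\]
is bijective for all but finitely many $t\in k^*$. If $X$ and $Y$ are nilpotent, it is bijective for all $t\in k^*$. In particular, $F$ is fully faithful on $\Nil(\Gamma)$.
\end{thm}
\begin{proof}
Restricting to the supports of $X$ and $Y$, we may assume that $I$ is finite. Put $U=\bigoplus M_i$, $d=d_{U,U}$ and $W=\Hom_k(\bigoplus X_i,\bigoplus Y_i)$. For $\nu=0,1$ we have
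\[C^\nu(F(tX),F(tY))=\bigoplus_{i,j}C^\nu(M_i,M_j)\otimes\Hom_k(X_i,Y_j)\subseteq C^\nu(U,U)\otimes W.\]
As $M$ is elementary, the $\id_{M_i}$ form a basis of $\ker d$. Complete it to a basis of $C^0(U,U)$ by elements $\kappa_1,\ldots,\kappa_n$, each lying in some $C^0(M_i,M_j)$. The $d\kappa_s$ form a basis of the image of $d$, so the $d\kappa_s$ and the $\chi_a$ together are linearly independent.

Let $f:F(tX)\to F(tY)$ be a morphism and write $f=\sum_i\id_{M_i}\otimes g_i+\sum_s\kappa_s\otimes u_s$. The condition that $f$ commutes with the arrows of $Q$ reads
\begin{equation}\label{key}
\sum_s d\kappa_s\otimes u_s+t\sum_{a:i\to j}\chi_a\otimes(Y_ag_i-g_jX_a)
=t\sum_{a,s}(\kappa_s\chi_a\otimes u_sX_a-\chi_a\kappa_s\otimes Y_au_s).
\end{equation}
Choose linear forms $\lambda_1,\ldots,\lambda_n$ on $C^1(U,U)$ with $\lambda_p(d\kappa_s)=\delta_{ps}$ and $\lambda_p(\chi_a)=0$. Applying $\lambda_p\otimes\id_W$ to (\ref{key}) gives
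\[u_p=t\sum_{a,s}\bigl(\lambda_p(\kappa_s\chi_a)\,u_sX_a-\lambda_p(\chi_a\kappa_s)\,Y_au_s\bigr).\]
Thus $u=(u_1,\ldots,u_n)$ satisfies $u=tTu$, where $T\in\End_k(W^n)$ depends neither on $t$ nor on $f$. If $t^{-1}$ is not an eigenvalue of $T$, then $u=0$. In this case (\ref{key}) says that $Y_ag_i=g_jX_a$ for all $a:i\to j$, so $g$ is a morphism with $f=Fg$. Since $F$ is faithful, this proves the first claim.

Each application of $T$ multiplies by some $Y_a$ on the left or by some $X_a$ on the right. So if all paths of length $\ell$ act by zero on $X$ and $Y$, then $T^{2\ell}=0$, and no $t$ is excluded.
\end{proof}

A non-zero representation is indecomposable exactly if it has no idempotent endomorphisms other than $0$ and $1$. Taking $Y=X$ we therefore get:
\begin{kor}\label{indec}
For all but finitely many $t\in k^*$, and for all $t\in k^*$ if $X$ is nilpotent, we have $\End(F(tX))\cong\End(X)$, and $F(tX)$ is indecomposable if and only if $X$ is. In particular, if $\beta$ is a root (resp.\ Schur root) of $Q(M)$, then $\sum_i\beta_i\,\udim M_i$ is a root (resp.\ Schur root) of $Q$.
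\end{kor}

\begin{rem}
No rescaling is needed in two cases which are important in \cite{wei}. A tree module is nilpotent, since its coefficient quiver has no oriented cycles. If $X$ is the only indecomposable of its dimension vector, as happens for real roots, then $tX\cong X$ for all $t\neq 0$, so $FX$ itself is indecomposable. Moreover, as $\Gamma$ may have loops, Theorem \ref{main} also applies to the gluing along self-extensions of \cite[Section 5]{wei}.
\end{rem}

\subsection{Extending an indecomposable by Schur representations}
Now let $M=(M_1,\ldots,M_r)$ be a sequence such that
\begin{enumerate}
\item $M_1$ is indecomposable and $(M_2,\ldots,M_r)$ is elementary;
\item $\Hom(M_i,M_j)=\Ext(M_i,M_j)=0$ for $i<j$.
\end{enumerate}
These are the conditions of \cite[Section 3.2]{wei}. Let $F=F_M$, let $X$ be a representation of $Q(M)$ with $X_1=k$, and let $X'$ be its restriction to the vertices $2,\ldots,r$. Consider
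\[\Theta:\bigoplus_{a:i\to1}\Hom_k(X_i,k)\to\Ext(FX',M_1),\qquad(\phi_a)_a\mapsto\Bigl[\sum_a\chi_a\otimes\phi_a\Bigr].\]
The chosen bases identify the source with $\bigoplus_{i\geq2}\Ext(M_i\otimes X_i,M_1)$, and \cite[Theorem 3.8]{wei} is the following statement for bijective $\Theta$. The proof follows Weist's, shortened by considering idempotents only.

\begin{thm}\label{second}
If $X$ is indecomposable and $\Theta$ is injective, then $FX$ is indecomposable.
\end{thm}
\begin{proof}
All arrows of $Q(M)$ decrease the index. Hence $X'$ is nilpotent and $FX'$ is filtered by copies of $M_2,\ldots,M_r$, so that $\Hom(M_1,FX')=0$. Thus the maps of $FX$ and any idempotent $e\in\End(FX)$ have the block forms
\[(FX)_\rho=\begin{pmatrix}(M_1)_\rho&\xi_\rho\\0&(FX')_\rho\end{pmatrix},\qquad e=\begin{pmatrix}e_1&v\\0&e'\end{pmatrix},\qquad\text{where }\xi=\sum_{a:i\to1}\chi_a\otimes X_a.\]
As $M_1$ is indecomposable, we can assume $e_1=0$ after replacing $e$ by $1-e$ if necessary. By Theorem \ref{main} we have $e'=Fg$ for an idempotent $g\in\End(X')$. The upper right corner of the equations $(FX)_\rho e_q=e_{q'}(FX)_\rho$ is
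\[\sum_{a:i\to1}\chi_a\otimes X_ag_i=-d_{FX',M_1}(v).\]
Since $\Theta$ is injective, $X_ag_i=0$ for all $a:i\to1$. So $g$, extended by zero on $X_1$, is an idempotent endomorphism of $X$ other than the identity. Hence $g=0$, and $e=e^2=0$.
\end{proof}

\section{An embedding of the whole category}
\noindent Let $\Gamma$ be a gluing quiver for a finite elementary family $M$, for instance $\Gamma=Q(M)$. In general no single scalar works for all representations of $\Gamma$. We get around this by rescaling each simple representation separately and gluing again.

Let $\mathcal L$ be a set of representatives of all simple representations of $\Gamma$, containing the $S_i$. By Schur's lemma it is an elementary family. Let $\Delta$ be a gluing quiver for $\mathcal L$ given by bases of all the spaces $\Ext(L,L')$, including those with $L=L'$, and let $E:\Nil(\Delta)\to\Rep(\Gamma)$ be its gluing functor. For $\Ext(S_i,S_j)=C^1(S_i,S_j)$ we take the standard basis, indexed by the arrows $i\to j$. Then $\Gamma$ is the full subquiver of $\Delta$ on the vertices $S_i$, and $E$ restricts to the inclusion of $\Nil(\Gamma)$. The first lemma is an instance of Gabriel's description of length categories \cite{gab}; we include a proof.

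\begin{lem}\label{equiv}
The functor $E$ is an equivalence.
\end{lem}
\begin{proof}
It is fully faithful by Theorem \ref{main}. Being exact as well, it induces injections $\Ext(V,V')\to\Ext(EV,EV')$ for $V,V'\in\Nil(\Delta)$, because a splitting of the image of a sequence comes from a splitting of the sequence. We have $\Sc{V}{V'}=\Sc{EV}{EV'}$ for the simples at the vertices by the definition of $\Delta$, and hence in general by bilinearity. As the Hom spaces agree, these injections are bijections. So the essential image of $E$ is closed under extensions, and it contains all simple representations.
\end{proof}

\begin{lem}\label{scalars}
There are scalars $t_L\in k^*$ such that the representations $N_L=F(t_LL)$, $L\in\mathcal L$, form an elementary family.
\end{lem}
\begin{proof}
Put $t_{S_i}=1$, so that $N_{S_i}=M_i$. There are at most $|k|$ other members of $\mathcal L$. Well-order them so that each has fewer than $|k|$ predecessors. Let $L$ be one of them, and suppose that the $M_i$ and the $N_{L'}$ with $L'<L$ form an elementary family.

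Apply Theorem \ref{main} to the pairs $(L,L)$, $(L,S_i)$ and $(S_i,L)$. For all but finitely many $t$, it shows that $F(tL)$ is a Schur representation with no non-zero morphisms to or from any $M_i$. For $L'<L$, the linear maps $d_{F(tL),N_{L'}}$ and $d_{N_{L'},F(tL)}$ depend polynomially on $t$. They are injective for $t=0$, where $F(tL)$ is a direct sum of copies of the $M_i$, and thus for all but finitely many $t$. Altogether we have excluded fewer than $|k|$ finite sets. They do not cover the infinite set $k^*$, and we choose $t_L$ outside them.
\end{proof}

\begin{thm}\label{global}
There is a $k$-linear, exact and fully faithful functor $G:\Rep(\Gamma)\to\Rep(Q)$ which is isomorphic to $F$ on $\Nil(\Gamma)$ and satisfies $\udim GX=\sum_i\dim X_i\cdot\udim M_i$ for all $X$. In particular, $G$ preserves and reflects indecomposability.
\end{thm}
\begin{proof}
The definition of a gluing quiver gives $\Sc{M_i}{M_j}\leq\Sc{S_i}{S_j}$, so $\Sc{N_L}{N_{L'}}\leq\Sc{L}{L'}$ by bilinearity. Both families being elementary, this means
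\[\dim\Ext(N_L,N_{L'})\geq\dim\Ext(L,L').\]
We can therefore make $\Delta$ into a gluing quiver for $(N_L)_L$, keeping the elements $\chi_a$ on the arrows of $\Gamma\subseteq\Delta$. Its gluing functor $E':\Nil(\Delta)\to\Rep(Q)$ is fully faithful by Theorem \ref{main} and equals $F$ on $\Nil(\Gamma)$. Put $G=E'\circ E^{-1}$, with a quasi-inverse provided by Lemma \ref{equiv}. The formula for $\udim GX$ holds for simple $X$ because $GL\cong N_L$, and in general by exactness.
\end{proof}

\section{The original statement fails for oriented cycles}
\noindent The first example shows that $G$ cannot be replaced by $F_M$ in Theorem \ref{global}, however the bases are chosen.

\begin{ex}\label{counter}
Let $Q$ have the vertices $0,\ldots,4$, an arrow $p\to q$ for each $p\in\{1,2\}$ and $q\in\{3,4\}$, and one more arrow $0\to3$. Let $M_{pq}$ be the representation $k\xrightarrow{1}k$ supported on $p\to q$, and consider the sequence of exceptional representations
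\[M=(S_0,M_{13},M_{24},M_{23},M_{14}).\]
For $(p,q)\neq(p',q')$ we have $C^1(M_{pq},M_{p'q'})=k$, coming from the arrow $p\to q'$. If $p=p'$ or $q=q'$, then $C^0(M_{pq},M_{p'q'})=k$ and $d$ is bijective. Otherwise $C^0(M_{pq},M_{p'q'})=0$. Between $S_0$ and the $M_{pq}$, in either order, the only non-zero spaces are $C^1(S_0,M_{p3})=k$. Hence $M$ is elementary and $Q(M)$ is
\[m_{24}\rightleftarrows m_{13}\longleftarrow m_0\longrightarrow m_{23}\rightleftarrows m_{14}.\]
Every choice of bases consists of non-zero scalars $\chi_a$. Let $X$ have $k$ at every vertex and $X_a=\chi_a^{-1}$. Since $Q(M)$ is connected, $\End(X)=k$.

The representation $F_MX$ has $k^2$ at the vertices $1,\ldots,4$, one coordinate for each of the two oriented cycles. The four arrows between these vertices act by the identity matrix, and the arrow $0\to3$ acts by $k\to k^2$, $1\mapsto(1,1)$. So $k^2=k(1,1)\oplus k(1,0)$ decomposes $F_MX$ into summands of dimensions $(1,1,1,1,1)$ and $(0,1,1,1,1)$. Thus $F_M$ is not full and does not preserve indecomposability.
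\end{ex}

\begin{ex}
For suitable bases the statement already fails for $r=2$. Let $Q$ be the $4$-subspace quiver, with the sink listed first. Let $M_1$ and $M_2$ be the indecomposables of dimensions $(1,1,1,0,0)$ and $(1,0,0,1,1)$ whose non-zero maps are identities. For $i\neq j$ the map $d_{M_i,M_j}:k\to k^2$ is injective with image $k(1,1)$. So the pair is elementary, $Q(M)$ is an oriented cycle of length two, and for $c\neq0,1$ we may take the elements $(1,c)$ and $(1,c^{-1})$ as bases. Let $X$ be the simple representation of dimension $(1,1)$ with both maps equal to $1$. Then $F_MX$ is given by the lines in $k^2$ spanned by
\[(1,1),\quad(1,c),\quad(1,1),\quad(c^{-1},1).\]
These are only two distinct lines, so $F_MX$ is decomposable.
\end{ex}

\begin{rem}
The proof of \cite[Theorem 3.3]{wei} shows that certain elements $e_{i,j}$ define split extensions and concludes, by \cite[Lemma 3.2]{wei}, that they vanish. That lemma concerns extensions given by elements of the form $\sum_a\chi_a\otimes\phi_a$. But the $e_{i,j}$ are the components of $\sum_sd\kappa_s\otimes u_s$, and the right hand side of (\ref{key}) can prevent them from having this form.
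\end{rem}

\end{document}
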